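# Exact counting statistics of a disordered wire between the ballistic and the diffusive regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear kinetic equation for the current statistics of a wire with isotropic impurity scattering is shown to be integrable, and is solved for a two- and a three-dimensional Fermi surface. For any ratio of the length $L$ to the mean free path $\ell$, the generating function of all cumulants reduces to an extremal problem for one band-limited function. The shot noise follows as a quadrature over the classical end-to-end transmission probability. For long wires, all cumulants and the density of transmission eigenvalues are obtained explicitly, up to exponentially small terms. The Fano factor approaches one-third with a correction of order $(\ell/L)^2$, whereas the one-dimensional model and random-matrix theory give $(\ell/L)^3$.

## I. Introduction

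The Fano factor $F=P/P_{\rm Poisson}$ of a diffusive conductor equals one-third [1,2], while that of a ballistic conductor vanishes. De Jong and Beenakker [3] connected the two limits by means of the Boltzmann-Langevin equation. Their formula for the noise power $P$ contains the classical transmission probability from every point inside the wire. They evaluated it numerically in dimensions $d=2,3$, and analytically for a model with $d=1$. That model agrees with the many-channel limit of the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation [4].

The higher cumulants are known for diffusive wires, both quantum mechanically [5] and semiclassically [6–8]. Barriers in series have been treated as well [9]. The most complete theory of the crossover for $d=2,3$ is that of Gaspard and Goetschy [10,11], who extended Nazarov's method [12]. They derived from the wave equation a nonlinear matrix transport equation, of the Eilenberger type, for the density of transmission eigenvalues. They solved it numerically, and analytically in the diffusion, two-stream, and quasi-ballistic approximations. To our knowledge no exact solution has been given.

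This paper gives one. The main results are:

- Eq. (3.8), for all cumulants at any length;
- Eq. (4.3), for the Fano factor at any length;
- Eqs. (5.3) and (5.4), which make the statistics of a long wire explicit;
- Eq. (5.8), for the approach to one-third.

We use a Lax matrix that is familiar from Gaudin magnets and BCS dynamics [13], and that appears in nearly the same form for neutrino gases [14]. Inverse scattering has also been applied to large deviations in diffusive systems [15]. What is new here is the solution of the kinetic boundary-value problem with two reservoirs.

Section II formulates the kinetic equation, and Section III solves it for arbitrary length. The shot noise is the subject of Section IV and long wires that of Section V. We conclude in Section VI. The existence proof and the error estimates are in Appendix A.

We first recall the quantum mechanical notation. At zero temperature, the number of electrons transmitted through $N$ channels in a long time $t$ has cumulant generating function $(NeVt/h)\,\mathcal S(\lambda)$, with [16]

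$$
\mathcal S=\frac1N\sum_n\ln\left[1-T_n\sin^2(\theta/2)\right],\qquad e^\lambda\equiv\cos^2(\theta/2).\tag{1.1}
$$

Let $\bar T$ be the mean of the transmission eigenvalues $T_n$. A diffusive wire has $\mathcal S=-\bar T\theta^2/4$. The model with $d=1$ has

$$
F=\tfrac13(1-\bar T^3).\tag{1.2}
$$

## II. Kinetic equation

We consider the wire of Ref. [3], with specular boundaries and isotropic scattering in $0<x<L$. Lengths are in units of $\ell$. The direction cosine is $\mu$, and $\langle\cdots\rangle$ is the average over the Fermi surface. We define

$$
m_n=\langle|\mu|^n\rangle,\qquad w(s)=\left\langle\frac{\mu^2}{1+\mu^2s^2}\right\rangle .\tag{2.1}
$$

For $d=3$ one has $w=(s-\arctan s)/s^3$, and for $d=2$ one has $w=[1-(1+s^2)^{-1/2}]/s^2$. The case $d=1$ is $\mu=\pm1$. The derivations hold for any even distribution of $\mu$ without weight at $\mu=0$.

The Boltzmann-Langevin equation is extended to all cumulants by treating the collisions as Poisson events with Pauli blocking. In the stochastic path integral [7,8], $\tfrac12m_1\mathcal S$ is then the stationary value of

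$$
\lambda\langle\mu f(L)\rangle+\int_0^L\!dx\left[-\langle\mu p\,\partial_xf\rangle+\left\langle\!\left\langle f(1-f')(e^{p'-p}-1)\right\rangle\!\right\rangle\right].\tag{2.2}
$$

A prime here denotes a second, independent direction. Incoming states have occupation $f=1$ at $x=0$ and $f=0$ at $x=L$. Outgoing states have $p=0$ at $x=0$ and $p=\lambda$ at $x=L$. The physical stationary point is the one that is analytic at $\lambda=0$. To lowest order it is $f=1-T(x,-\mu)$, $p=\lambda T(x,\mu)$, with $T$ the classical probability to exit at the right. The $\lambda^2$ term of Eq. (2.2) is the noise formula of Ref. [3]. We take Eq. (2.2) as the definition of the semiclassical theory.

The stationarity conditions are

$$
\begin{aligned}
\mu\partial_xf&=(1-f)e^p\langle fe^{-p}\rangle-fe^{-p}\langle(1-f)e^p\rangle,\\
\mu\partial_xp&=e^p\langle fe^{-p}\rangle-e^{-p}\langle(1-f)e^p\rangle+1-2\langle f\rangle .
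\end{aligned}
$$

In the spin variables of exclusion processes [17] they become

$$
\mu\partial_xg=\tfrac12[Q,g],\qquad Q=\langle g\rangle,\qquad
g=\begin{pmatrix}2f-1&2fe^{-p}\\2(1-f)e^p&1-2f\end{pmatrix}.\tag{2.3}
$$

Up to conventions, this is the equation of Ref. [10].

The boundary conditions prescribe one eigenvector of $g$ for each $\mu$ at each end. Let

$$
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad R(\varphi)=e^{-\varphi\epsilon/2},\quad u(\varphi)=R(\varphi)\binom10,\quad \Sigma(\varphi)=R(\varphi)\sigma_zR(\varphi)^{-1}.
$$

The prescribed eigenvectors are $(1,0)$ and $(1,-1)$ at the left, and $(0,1)$ and $(1,-e^\lambda)$ at the right. They have the same cross ratio as $u(0)$, $u(\pi)$, $u(\theta)$, $u(\theta+\pi)$. A constant similarity transformation therefore maps the first four directions onto the second four. In the new basis we write, with $\chi=\chi(x,\mu)$ and $\bar\chi=\chi(x,-\mu)$,

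$$
g=\frac{2u(\chi)u(\bar\chi)^{\rm T}}{u(\chi)\cdot u(\bar\chi)}-1
=\frac{\Sigma[(\bar\chi+\chi)/2]}{\cos[(\bar\chi-\chi)/2]}+\epsilon\tan\frac{\bar\chi-\chi}2 .\tag{2.4}
$$

Then $Q=\Delta\,\Sigma(\varphi)$ for some $\Delta$ and $\varphi$, and Eq. (2.3) is satisfied if

$$
\mu\partial_x\chi=\Delta\sin(\varphi-\chi),\qquad \chi(0,\mu>0)=0,\qquad\chi(L,\mu<0)=\theta .\tag{2.5}
$$

The conserved current is $\langle\mu g\rangle=j\epsilon$.

Appendix A constructs a solution for every $L$ and small $\theta$. It is odd and analytic in $\theta$, smooth in $L$, and obeys $\chi(L-x,-\mu)=\theta-\chi(x,\mu)$. The amplitude $\Delta$ does not depend on $x$. The angle $\varphi$ has total variation $O(\theta)$, counting the jumps from $0$ and to $\theta$ at the ends. The original fields are

$$
f=\frac{\cos(\bar\chi/2)\sin[(\theta-\chi)/2]}{\sin(\theta/2)\cos[(\bar\chi-\chi)/2]},\qquad
e^p=\frac{\cos(\theta/2)\cos(\bar\chi/2)}{\cos[(\theta-\bar\chi)/2]} .
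$$

They are analytic in $\theta^2$, hence in $\lambda$, so this is the physical solution. It has $\langle\mu f\rangle=\frac12j\cot(\theta/2)$. Since $\partial_\lambda\mathcal S=2\langle\mu f\rangle/m_1$, we obtain

$$
\partial_\theta\mathcal S=-j/m_1 .\tag{2.6}
$$

## III. Solution for arbitrary length

In this Section $\theta$ is real and small, which suffices to determine every cumulant.

Define the Lax matrix $\mathcal L(x,k)=\langle\mu g/(1-k\mu)\rangle$. Since $\langle g/(1-k\mu)\rangle=Q+k\mathcal L$, Eq. (2.3) implies

$$
\partial_x\mathcal L=\tfrac12k\,[Q,\mathcal L].\tag{3.1}
$$

Thus $\mathcal L^2$ is conserved for every $k$.

The boundary conditions make $g$ triangular at the ends. With $r(\mu)=\tan[\chi(0,-|\mu|)/2]$ we have, for $\mu>0$,

$$
g(0,\mu)=\begin{pmatrix}1&2r\\0&-1\end{pmatrix},\qquad
R(\theta)^{-1}g(L,\mu)R(\theta)=\begin{pmatrix}1&0\\-2r&-1\end{pmatrix},
$$

and $g(x,-\mu)=g(x,\mu)^{\rm T}$. Hence

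$$
\mathcal L(0)=\begin{pmatrix}kw&D(-k)\\-D(k)&-kw\end{pmatrix},\qquad
R(\theta)^{-1}\mathcal L(L)R(\theta)=\begin{pmatrix}kw&D(k)\\-D(-k)&-kw\end{pmatrix}.\tag{3.2}
$$

Here $w$ is evaluated at $s^2=-k^2$, and

$$
D(k)=\left\langle\frac{|\mu|\,r}{1+k|\mu|}\right\rangle,\qquad D(0)=j .
$$

Let $\Psi$ solve $\partial_x\Psi=\frac12kQ\Psi$ with $\Psi(0)=1$. Because $\epsilon Q\epsilon^{-1}=-Q$, the transfer matrix has the form

$$
M=R(\theta)^{-1}\Psi(L)=\begin{pmatrix}A(k)&B(k)\\-B(-k)&A(-k)\end{pmatrix},\qquad\det M=1 .
$$

It has $A(0)=\cos(\theta/2)$ and $B(0)=\sin(\theta/2)$. By Eq. (3.1), $M$ intertwines the two matrices in Eq. (3.2). The 11 element of this relation shows that $B$ is even. The 12 element gives

$$
2kw\,B(k)=A(k)D(-k)-A(-k)D(k).\tag{3.3}
$$

In the frame that rotates with $\varphi$, the generator of $\Psi$ is $\frac12(k\Delta\sigma_z+\varphi'\epsilon)$. This is the Zakharov-Shabat problem [18]. Put $\tau=\Delta L/2$. The Dyson series in $d\varphi$ shows that $A$ and $B$ are entire functions of exponential type at most $\tau$. It also shows that $Ae^{-k\tau}=1+O(\theta^2)$, uniformly for ${\rm Re}\,k\ge0$, so that $A$ has no zeros there.

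The function $b(s)=B(is)$ is real and even, and $|A(is)|^2=1-b^2$. The Poisson formula for the right half-plane gives

$$
\ln A(k)=k\tau+\int_{-\infty}^\infty\frac{ds}{2\pi}\,\frac{k}{k^2+s^2}\ln(1-b^2).\tag{3.4}
$$

We need two identities. For the first, let $v(s)$ be even, entire of type at most $\tau$, and bounded on the real axis. Multiply Eq. (3.3) by $v/[2kA(k)A(-k)]$ and integrate along $k=is$. The right-hand side becomes the principal-value integral of $-vD/(kA)$. In the right half-plane $v/A$ is bounded, by the Phragmén-Lindelöf theorem, and $D/k=O(k^{-2})$. Only the half residue at $k=0$ contributes, so

$$
\int\frac{ds}{2\pi}\,\frac{w\,b\,v}{1-b^2}=\frac{j\,v(0)}{2\cos(\theta/2)} .\tag{3.5}
$$

For the second, note that $A=u(\theta)^{\rm T}\Psi(L)u(0)$. At $k=1/|\mu|$, Eq. (2.5) gives $\Psi(x)u(0)\propto u(\chi)$ and $u(\theta)^{\rm T}\Psi(L)\Psi(x)^{-1}\propto u(\bar\chi)^{\rm T}$, with $\chi=\chi(x,|\mu|)$. First-order perturbation theory then gives $\partial_k\ln A=\frac14\int dx\,{\rm Tr}\,Qg$. The average of this quantity over $\mu$ is $\Delta^2L/2=\tau\Delta$. Computing the same average from Eq. (3.4), we find

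$$
\tau(1-\Delta)=\int\frac{ds}{2\pi}\,\frac{d(sw)}{ds}\ln(1-b^2).\tag{3.6}
$$

We can now state the result. Define

$$
W(\tau,\theta)=\min_b\left[-\int_{-\infty}^{\infty}\frac{ds}{2\pi}\,w(s)\ln\left(1-b(s)^2\right)\right].\tag{3.7}
$$

The minimum is over real even entire functions of type at most $\tau$, with $|b|\le1$ on the real axis and $b(0)=\sin(\theta/2)$. Then

$$
\boxed{\;\mathcal S=-\frac2{m_1}\min_{\Delta\ge0}\left[\frac L4(\Delta-1)^2+W\!\left(\frac{\Delta L}2,\theta\right)\right].\;}\tag{3.8}
$$

The proof has three steps.

(a) The functional in Eq. (3.7) is strictly convex. By Eq. (3.5) with $v(0)=0$, its first variation vanishes at $b=B(is)$. This function is therefore the unique minimizer.

(b) Since $\tau=L/2+O(\theta^2)$, we may label the solutions locally by $(\tau,\theta)$ instead of $(L,\theta)$. Write $b(s)=\hat b(\tau s)$. The function $\hat b$ is a transfer-matrix element for $d\varphi$ rescaled to a fixed interval. Its derivatives with respect to $\tau$ and $\theta$ are thus even, bounded, and of type at most one. At the origin they equal $0$ and $\frac12\cos(\theta/2)$, respectively. Equation (3.5) accounts for the variation of $\hat b$, and Eq. (3.6) for that of the rescaled weight. The result is

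$$
\partial_\theta W=j/2,\qquad\partial_\tau W=1-\Delta .\tag{3.9}
$$

(c) The bracket in Eq. (3.8) is $O(\theta^2)$ at $\Delta=1$, and $W\ge0$. Any minimum therefore has $\Delta-1=O(\theta)$. In that range the bracket is strictly convex, because $\partial_\tau^2W=O(\theta^2)$. By Eq. (3.9) it is stationary at the $\Delta$ of the solution, and the $\theta$-derivative of its minimum is $j/2$. Comparison with Eq. (2.6) proves Eq. (3.8), since both sides vanish at $\theta=0$.

The position and the direction of motion have dropped out. The Fermi surface enters only through $w$, since $m_1=\pi^{-1}\int w\,ds$.

## IV. Shot noise

Let $T=T(0,|\mu|)$ be the classical probability that an electron incident with cosine $|\mu|$ traverses the wire, so that $\bar T=\langle|\mu|T\rangle/m_1$. We expand in $\gamma=\sin^2(\theta/2)$. To lowest order $r=\sqrt\gamma\,T$, $A=e^{kL/2}$, and $b=\sqrt\gamma\,\beta$. Equation (3.3) gives

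$$
\beta(s)=\frac1{w(s)}\left\langle|\mu|T\;\frac{s^{-1}\sin(sL/2)+|\mu|\cos(sL/2)}{1+\mu^2s^2}\right\rangle .\tag{4.1}
$$

This function minimizes the quadratic part of the functional (3.7). The correction to $\beta$ therefore does not contribute to $W$ at order $\gamma^2$, and

$$
W=\gamma\,U(\tau)+\frac{\gamma^2}{4\pi}\int ds\,w\beta^4+O(\gamma^3).\tag{4.2}
$$

Equation (3.5) with $v=b$ gives $U(L/2)=\frac12m_1\bar T$. From $Q(0)=\sigma_z+\langle r\rangle\sigma_x$ we have $\Delta^2=1+\langle r\rangle^2$, so Eq. (3.9) gives $U'(L/2)=-\frac12\langle T\rangle^2$. The minimization over $\Delta$ thus adds $-\gamma^2L\langle T\rangle^4/16$ to the bracket in Eq. (3.8). Comparing with $\mathcal S=-\gamma\bar T-\frac12\gamma^2(1-F)\bar T+\cdots$, we obtain

$$
\boxed{\;F=1+\frac1{\langle|\mu|T\rangle}\left[\frac L4\langle T\rangle^4-\frac1\pi\int_{-\infty}^\infty ds\,w\,\beta^4\right].\;}\tag{4.3}
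$$

This holds at every length. The transmission probabilities from the interior, which the formula of Ref. [3] requires, have been eliminated.

As a check, take $d=1$ and put $l=L/2$. Then $T=1/(1+l)$, and contour integration gives

$$
\pi^{-1}\!\int ds\,w\beta^4=T^4\left(1+\tfrac52l+2l^2+\tfrac23l^3\right).
$$

Substitution into Eq. (4.3) reproduces Eq. (1.2).

## V. Long wires

Equation (2.5) has a solution in which $Q$ rotates uniformly. It is the analogue of the current-carrying state of a superconductor:

$$
\varphi=qx+{\rm const},\qquad\chi=\varphi-\arcsin(q\mu/\Delta),\qquad\left\langle(\Delta^2-q^2\mu^2)^{-1/2}\right\rangle=1 .\tag{5.1}
$$

The last equation determines $\Delta(q)$. The Lax matrix of this solution is

$$
\mathcal L=w_q\,[k\Delta\Sigma(\varphi)+q\epsilon],\qquad
w_q(s)=\left\langle\frac{\mu^2}{(1+\mu^2s^2)\sqrt{\Delta^2-q^2\mu^2}}\right\rangle,\tag{5.2}
$$

again with $s^2=-k^2$.

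On the half-line $x>0$ there is a solution that satisfies the boundary condition at $x=0$ and approaches Eq. (5.1) exponentially, with $\varphi-qx\to\delta(q)$. Finding $\delta(q)$ is a nonlinear version of the Milne problem [19]. Appendix A shows that two such solutions can be joined. There are constants $q_0,c>0$, independent of $L$, such that

$$
\boxed{\;j=q\,w_q(0),\qquad\theta=qL+2\delta(q)+O(e^{-cL}),\;}\tag{5.3}
$$

uniformly for complex $|q|<q_0$. The function $\delta$ is odd and analytic in this disc. We shall show that, for small $q>0$,

$$
\boxed{\;\delta(q)=\frac{2q}\pi\int_0^\infty\frac{\Gamma(y)\,dy}{y^2-q^2},\;}\tag{5.4}
$$

$$
\Gamma=\ln\frac{w_q(0)}{w_q(s)}+\Theta(y-q)\left[{\rm artanh}\frac{s\,w(s)}{y\,w_q(s)}-{\rm artanh}\frac{\Delta s}y\right],\qquad s^2=\frac{y^2-q^2}{\Delta^2},
$$

where $\Theta$ is the step function. For $d=3$ all ingredients are elementary:

$$
\Delta=\frac q{\sin q},\qquad j=\frac{q-\sin q\cos q}{2\sin^2q},\qquad s^2w_q=1-\frac1y\arctan\frac{y\tan q}q .
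$$

To derive Eq. (5.4), put $\kappa=(k^2\Delta^2-q^2)^{1/2}$ and $\zeta=q/(k\Delta+\kappa)$. The half-plane ${\rm Re}\,\kappa>0$ is the image of the half-plane ${\rm Re}\,k>0$, slit along $0<k\le q/\Delta$. Let $\psi$ solve $\partial_x\psi=\frac12kQ\psi$ with

$$
\psi\simeq e^{-\kappa x/2}R(\varphi)\binom{-\zeta}1,\qquad x\to\infty,
$$

and let $a(\kappa)=\psi_2(0)$.

In the rotating frame, $e^{\kappa x/2}\psi$ obeys a Volterra equation. Its kernel is bounded by $(3+q|x-x'|)\,|\varphi'(x')-q|$, and $\varphi'-q$ is $O(q)$ and decays exponentially (Appendix A). Hence $a$ is analytic for ${\rm Re}\,\kappa>0$, continuous up to the boundary, and equal to $1+O(q)$ uniformly. At $\kappa=iq$, that is $k=0$, the vector $\psi$ is constant, and $a=e^{i\delta/2}$.

On the boundary $\kappa=iy$ we can find $|a|$ from the conservation laws. By Eq. (3.1), $\mathcal L\psi$ solves the same equation as $\psi$. Equation (5.2), applied at infinity, then shows that $\mathcal L\psi=-\kappa w_q\psi$ for all $x$. At $x=0$, Eq. (3.2) gives

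$$
\frac{\psi_1}{\psi_2}=\frac{\kappa w_q-kw}{D(k)},\qquad D(k)D(-k)=k^2w^2-\kappa^2w_q^2 .\tag{5.5}
$$

There are two cases.

(a) For $y>q$, $k=is$ is imaginary and $|\psi|^2$ is conserved. It equals $1+|\zeta|^2=2y/(y+\Delta s)$. With $|D|^2=y^2w_q^2-s^2w^2$ we find

$$
|a|^2=\frac{yw_q+sw}{w_q\,(y+\Delta s)} .
$$

(b) For $0<y<q$, $k$ is real and ${\rm Im}\,\psi_1\psi_2^*$ is conserved. It equals $y/q$, so that $|a|^2=D(k)/(qw_q)$.

In both cases $\ln|ja^2/D|=\Gamma(y)$.

Because $r>0$ (Appendix A), ${\rm Re}\,D>0$ for ${\rm Re}\,k\ge0$. The function $\ln(ja^2/D)$ is therefore analytic for ${\rm Re}\,\kappa>0$. It is real on the real axis and grows at most logarithmically. At $\kappa=iq$ it equals $i\delta$. The Kramers-Kronig relation at that point is Eq. (5.4). The integral converges absolutely, since $\Gamma=O(|y-q|^{1/2})$ near $y=q$.

For $d=1$ there is no boundary layer, and one has $j=q$, $\delta=\arctan q$. Equation (5.3) is then the known solution of the DMPK equation [4,10].

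We turn to the consequences. The slope $\delta'(0)$ is Milne's extrapolation length [19,20],

$$
z_0=\frac1\pi\int_0^\infty\frac{ds}{s^2}\ln\frac{m_2}{w(s)} .\tag{5.6}
$$

Put $L_*=L+2z_0$. Inversion of the power series $\theta(q)$ shows that *every cumulant is a polynomial in* $1/L_*$, up to exponentially small terms. The first is $\bar T=2m_2/(m_1L_*)$. For the second, Appendix B gives

$$
F=\frac13-\frac{c_2}{L_*^2}-\frac{c_3}{L_*^3}+O(e^{-cL}),\qquad c_2=\frac{2(m_4-m_2^2)}{m_2},\tag{5.7}
$$

with $c_3$ given by Eq. (B3). The coefficient $c_2$ is proportional to the variance of $\mu^2$. It is positive unless all channels have the same longitudinal speed, as they do for $d=1$. Explicitly,

$$
\boxed{\;
\begin{aligned}
d=2:&\quad F=\frac13-\frac1{2L_*^2}-\left(\frac13+\frac1{9\pi}\right)\frac1{L_*^3}+O(e^{-cL}),&&L_*=L+1+\frac2\pi,\\
d=3:&\quad F=\frac13-\frac8{15L_*^2}-\frac{c_3}{L_*^3}+O(e^{-cL}),&&L_*\simeq L+1.421,
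\end{aligned}\;}\tag{5.8}
$$

where for $d=3$

$$
c_3=\frac2{3\pi}\int_0^{\pi/2}\frac{dt}{\sin^2t}\left[\frac1{1-t\cot t}-3\cot^2t-\frac95\right]\simeq-0.115 .
$$

In terms of the conductance, the leading correction to one-third is $-2\bar T^2/\pi^2$ for $d=2$ and $-3\bar T^2/10$ for $d=3$. Equation (1.2) has no such term.

For large $L$, Rouché's theorem shows that Eq. (5.3) can be inverted throughout $|\theta|<q_0L/2$. It thus continues $j(\theta)$ analytically beyond $\theta=\pi$, with

$$
j=\tfrac12m_1\bar T\,\theta\left[1+\tfrac14\left(\tfrac13-F\right)\theta^2+O(\theta^4/L^4)\right].\tag{5.9}
$$

The ratio of the third to the first cumulant is therefore $\frac1{15}-(\frac13-F)+O(L^{-4})$.

Finally, write the transmission eigenvalues as $1/\cosh^2\xi$, with density $\nu(\xi)$ per channel. Equations (1.1) and (2.6) give

$$
j=m_1\int_0^\infty d\xi\,\frac{\nu(\xi)\sin\theta}{\cosh2\xi+\cos\theta},
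\qquad\text{hence}\qquad
\nu(\xi)=\frac2{\pi m_1}\,{\rm Re}\,j(\pi+2i\xi).
$$

Equation (5.3) determines this density, with exponential accuracy, for $\xi$ up to a fixed fraction of $L$. In particular,

$$
\nu(\xi)=\bar T\left[1+\left(\tfrac13-F\right)\left(\tfrac14\pi^2-3\xi^2\right)+O\!\left(\frac{1+\xi^4}{L^4}\right)\right].\tag{5.10}
$$

The first term is the bimodal law [12,21], and the second is its leading correction.

## VI. Conclusions and discussion

We have solved the semiclassical counting statistics of a wire with isotropic impurity scattering without approximating the angular dependence. The crossover of the shot noise, obtained numerically in Ref. [3], is given by Eq. (4.3), and all cumulants are given by Eq. (3.8). The same solution applies to the lossless matrix transport equation of Ref. [10], with full control of the channels. It shows that the DMPK equation misses the leading finite-length correction to the one-third suppression and to the bimodal law.

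Several limits of the result should be noted.

- We start from the kinetic equation, so weak localization is absent. Its contribution to $F$ is of order $1/(N\bar T)$, which is smaller than the correction found here if $N\gg(L/\ell)^3$.
- Equation (3.8) has been derived in a neighborhood of $\theta=0$. This fixes all cumulants, but we have not proved that it holds on the whole interval $0\le\theta<\pi$.
- For short wires, Eq. (4.3) needs $T(0,\mu)$ from the linear Boltzmann equation, as the conductance does.
- The constants $q_0$ and $c$ have not been optimized.
- Equation (3.1) relies on isotropic scattering, and we make no claim for other scattering rates.

## Appendix A: Existence and boundary layers

In this Appendix $\mu$ stands for $|\mu|$ and a prime for $\partial_x$. Put $\alpha=\varphi-\chi(x,\mu)$ and $\bar\alpha=\chi(x,-\mu)-\varphi$. We take $j$ as the parameter and the measure $d\varphi$ as the unknown. This measure has a density $\rho$, symmetric about $L/2$, and equal atoms $\varphi_0$ at the two ends. Its total mass is $\theta$.

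Given $d\varphi$, set $\Delta=1/\cos\varphi_0$ and solve Eq. (2.5) in the form

$$
\mu\alpha'=\mu\rho-\Delta\sin\alpha,\quad\alpha(0)=\varphi_0;\qquad
-\mu\bar\alpha'=\mu\rho-\Delta\sin\bar\alpha,\quad\bar\alpha(L)=\varphi_0 .\tag{A1}
$$

The local current and its derivative are

$$
J=\left\langle\mu\tan\frac{\alpha+\bar\alpha}2\right\rangle,\qquad
J'=\Delta\left\langle\frac{\sin[(\bar\alpha-\alpha)/2]}{\cos[(\bar\alpha+\alpha)/2]}\right\rangle .\tag{A2}
$$

By Eq. (2.4), the last average is the component of $\langle g\rangle$ perpendicular to $\Sigma(\varphi)$. If $J$ is constant, then $\langle g\rangle=\tilde\Delta(x)\Sigma$, and

$$
2\tilde\Delta'={\rm Tr}\,\Sigma'\langle g\rangle+\langle{\rm Tr}\,\Sigma g'\rangle=0 .
$$

At $x=0$ we have $g_{11}=1$, so $\tilde\Delta=\Delta$. The entire self-consistency condition is thus $J(x)\equiv j$.

That condition is equivalent to $J-J''=j$ in the interior and $J-J'=j$ at $x=0$. The corresponding condition at $x=L$ follows by symmetry. Let $\alpha_1,\bar\alpha_1$ solve the linearization of Eq. (A1), so that $\alpha_1+\bar\alpha_1=\int e^{-|x-x_1|/\mu}d\varphi(x_1)$. The two conditions read

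$$
\rho=j+\tfrac12\left\langle(\mu^{-1}-\mu)(\alpha_1+\bar\alpha_1)\right\rangle+\mathcal R,\qquad
(1+m_1)\varphi_0=2j+\langle(1-\mu)\bar\alpha_1(0)\rangle+\mathcal R_0,\tag{A3}
$$

with nonlinear remainders $\mathcal R$ and $\mathcal R_0$.

We treat Eq. (A3) as a fixed-point equation, using the norms

$$
\|d\varphi\|_\omega=\int\omega|\rho|\,dx+\tfrac12(1+m_1)[\omega(0)+\omega(L)]\,|\varphi_0| .
$$

First take $\omega=1$. The linear part of Eq. (A3) maps a unit mass at an interior point $x_1$ to a measure of norm

$$
\left\langle(1-\mu^2)(1-\tfrac12E)+\tfrac12(1-\mu)E\right\rangle\le1-m_2,\qquad E=e^{-x_1/\mu}+e^{-(L-x_1)/\mu}.
$$

A unit atom at an end has norm $\frac12(1+m_1)$, and its image has norm at most $\frac12(1-m_2)$. The linear part therefore has norm at most $1-m_2<1$. For a weight with $|\omega'/\omega|\le c_0$ this bound increases by $O(c_0)$. We fix $c_0$ so small that the bound stays below one. We then let $\|\cdot\|$ be the supremum of $\|\cdot\|_\omega$ over the weights $\omega=e^{-c_0|x-x_0|}$.

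The kernel $\mu^{-1}e^{-x/\mu}$ has unit mass. Picard iteration of Eq. (A1) therefore bounds $\sup|\alpha|$, $\|\alpha/\mu\|$, and $\|\alpha'\|$ by $C\|d\varphi\|$, uniformly in $\mu$ and $L$. The same bounds hold for $\alpha-\alpha_1$ with $C\|d\varphi\|^3$, and likewise for $\bar\alpha$. By Eq. (A2), $J''$ is linear in $\alpha'$ and $\bar\alpha'$, with coefficients analytic in $\alpha$ and $\bar\alpha$. The remainders are thus analytic in $d\varphi$ and of third order.

It follows that Eq. (A3) is a contraction on a small ball, for all complex $j$ in a disc that does not depend on $L$. Its solution is odd and analytic in $j$, and smooth in $L$ after rescaling $x$. The linear part preserves positivity, so to first order $\rho\ge j$ and $\varphi_0\ge2j/(1+m_1)$ for $j>0$. Hence $d\theta/dj>0$ at $j=0$, and $\theta$ can replace $j$ as the parameter. This proves the statements made in Section II.

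On the half-line we give $\Delta$ and $j$ their values from Eqs. (5.1) and (5.3). The uniform solution satisfies all equations except the conditions at $x=0$. The deviation $(\rho-q,\varphi_0)$ obeys Eq. (A3), with a source of order $q$ localized near $x=0$ and a linear part changed by $O(q^2)$. This is a contraction for the weight $\omega=e^{c_0x}$. Now $\tilde\Delta=\Delta$ follows from the limit $x\to\infty$. We obtain

$$
|\varphi_0|+\int_0^\infty e^{c_0x}|\rho-q|\,dx=O(q),\qquad\delta(q)=\varphi_0+\int_0^\infty(\rho-q)\,dx,
$$

with $\delta$ odd and analytic. The positivity noted above gives $r=\tan\frac12[\varphi_0+\bar\alpha(0)]>0$ for small $q>0$.

Finally, restrict the half-line solution to $x<L/2$ and reflect it about $L/2$. The resulting measure satisfies Eq. (A3) up to $O(e^{-c_0L/2})$. By the contraction property, it lies within a distance of that order from the exact solution. Their total masses differ by $O(Le^{-c_0L/2})$. This proves Eq. (5.3) for any $c<c_0/2$.

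## Appendix B: Fano factor of a long wire

We evaluate Eq. (4.3), omitting terms $O(e^{-cL})$. Define

$$
\ln K(k)=\frac1\pi\int_0^\infty ds\,\frac k{k^2+s^2}\ln\frac{m_2}{w(s)} .
$$

Since ${\rm Re}\,w>0$ for $|{\rm Re}\,k|<1$, the function $K$ continues analytically and without zeros to ${\rm Re}\,k>-1$. In that strip $K(k)K(-k)=m_2/w$. Its expansion is

$$
\ln K=z_0k-\frac{m_4}{2m_2}k^2+z_3k^3+\cdots,\qquad z_3=-\frac1\pi\,{\rm f.p.}\!\int_0^\infty\frac{ds}{s^4}\ln\frac{m_2}w,
$$

where f.p. is the Hadamard finite part at $s=0$.

To order $q^2$, Eq. (5.1) gives $\Delta^2=1+m_2q^2$ and

$$
w_q=w+\tfrac12q^2\left\langle\frac{\mu^2(\mu^2-m_2)}{1+\mu^2s^2}\right\rangle .
$$

Equation (5.5) then gives $|D(is)|^2=q^2m_2w$. Because ${\rm Re}\,D>0$, this fixes $D=m_2q/K$. With $q=\theta/L_*$ and $X(k)=e^{kL/2}K(k)$, Eq. (3.3) becomes

$$
\beta=\frac{X_+-X_-}{isL_*},\qquad X_\pm=X(\pm is).\tag{B1}
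$$

Consequently

$$
w\beta^4=\frac{m_2}{L_*^4s^4}\left[\frac{X_+^3}{X_-}-4X_+^2+\frac{6m_2}w-4X_-^2+\frac{X_-^3}{X_+}\right].
$$

We integrate term by term, taking finite parts. For each of the first two terms we shift the contour to ${\rm Re}\,k=-\frac12$, where the integrand is exponentially small. What remains is $\pi$ times the coefficient of $k^3$. These coefficients are

$$
\tfrac43L_*^3-2L_*\frac{m_4}{m_2}+4z_3\quad\text{for }X_+^3/X_-,\qquad
\tfrac16L_*^3-L_*\frac{m_4}{m_2}+2z_3\quad\text{for }X_+^2 .
$$

The last two terms contribute equally. Hence

$$
\frac1\pi\int ds\,w\beta^4=\frac{m_2}{L_*^4}\left[\frac43L_*^3+\frac{4m_4}{m_2}L_*-8z_3+12\eta\right],\qquad
\eta=\frac1\pi\,{\rm f.p.}\!\int_0^\infty\frac{m_2\,ds}{s^4w}.\tag{B2}
$$

We also have $\langle|\mu|T\rangle=2m_2/L_*$. The two expressions $1+m_2q^2$ and $1+\langle r\rangle^2$ for $\Delta^2$ give $\langle T\rangle^2=4m_2/L_*^2$. Substitution into Eq. (4.3) yields Eq. (5.7), with

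$$
c_3=4m_2z_0-4z_3+6\eta .\tag{B3}
$$

For $d=1$ one has $z_0=1$, $z_3=\frac13$, and $\eta=0$, which reproduces Eq. (1.2).

For $d=2$ one has $m_2=\frac12$, $m_4=\frac38$, and $m_2/w=\frac12\left(1+s^2+\sqrt{1+s^2}\right)$. After a partial integration the integrals are beta functions:

$$
z_0=\frac12+\frac1\pi,\qquad z_3=\frac16+\frac2{9\pi},\qquad\eta=-\frac1{6\pi}.
$$

The value of $z_0$ is known [20].

For $d=3$ one has $m_2=\frac13$, $m_4=\frac15$, and $z_0\simeq0.7104$ [19]. The identity $s\,dw/ds=(1+s^2)^{-1}-3w$ and a partial integration give $z_3-\frac13z_0=\eta$. Hence $c_3=2\eta$, which is the integral below Eq. (5.8) after the substitution $s=\tan t$.
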